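\documentclass[twoside,reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[High moments along linear forms]{Asymptotic Formulae for High Moments of Zeta Functions along Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Lindel\"of Hypothesis, we prove an asymptotic formula, with all lower order terms and a power saving, for the mean of a product of any number of factors $|\zeta(1/2+i\psi_j(\bt))|^2$, where the $\psi_j$ are integral linear forms of complexity at most two. At the coordinate forms, $\zeta$ may be replaced by $\zeta^2$ or by the Dedekind zeta function of a quadratic field. This proves the moment conjecture for families whose conductor is an arbitrarily large power of their size, and shows that for these families it is equivalent to the Lindel\"of Hypothesis. The main input is unconditional: after an explicit main term is subtracted, $|\zeta(1/2+it)|^2$ has polynomially small Gowers $U^3$ norm.
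\end{abstract}
\maketitle

\section{Introduction}
The size of the moments of zeta functions on the critical line is now well understood, at least conditionally. Building on Soundararajan \cite{Sound}, Harper \cite{Harper} and Curran \cite{Curran}, Durkan, Karak and Mahatab \cite{DKM1,DKM2} determined under the Generalised Riemann Hypothesis (GRH) the order of magnitude of
\begin{equation}\label{eq:shifted}
\int_T^{2T}\prod_{j=1}^r\left|\zeta_{K_j}\left(\tfrac12+i(t+b_j)\right)\right|^{a_j}dt
\end{equation}
for all number fields $K_j$, exponents $a_j>0$ and shifts $|b_j|\le T/2$.

Much less is known about the asymptotic formulae conjectured by Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} and, for Dedekind zeta functions, by Heap \cite{HeapConj}. Ingham \cite{Ingham} evaluated the fourth moment of $\zeta$, and Motohashi \cite{Motohashi} the second moment of a quadratic Dedekind zeta function. Kovaleva \cite{Kovaleva} treated the fourth moment with large shifts. In each of these cases the \emph{total degree} $\sum_ja_j[K_j:\Q]$ is four. No asymptotic formula for the sixth moment is known, even under GRH; see \cite{dFP} for recent unconditional bounds.

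One can also average over several variables. A product of total degree $n$, integrated over $d$ variables of size $T$, has conductor $T^n$ in a family of size $T^d$, and the ratio $n/d$ is the usual measure of difficulty. In the analogous setting of Dirichlet characters to a prime modulus, Bettin \cite{Bettin} evaluated the mean of $|L(\frac12,\chi_1)\cdots L(\frac12,\chi_k)|^2$ over $\chi_1\cdots\chi_k=1$, and Nordentoft \cite{Nordentoft} studied further ``wide moments'' of this kind. For these the ratio is at most $4$. Fouvry, Kowalski and Michel \cite{FKM} proposed the general study of \emph{toroidal families}, in which the characters satisfy an arbitrary system of relations. They treated second moments and, with Sawin \cite{FKMS}, cubic moments.

In this paper we obtain asymptotic formulae for a large class of archimedean toroidal families, in which $n/d$ is unbounded. We need only the Lindel\"of Hypothesis $\zeta_K(\frac12+it)\ll_\eps(1+|t|)^\eps$ for the zeta functions that occur. It follows from GRH for these functions, proofs of which have recently been announced (see \cite{Liu}). We do not rely on those announcements.

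Let $\psi_1,\dots,\psi_r$ be non-zero linear forms in $\bt=(t_1,\dots,t_d)$ with integer coefficients. Following Green and Tao \cite{GT}, we say that the system has \emph{complexity at most two at $j$} if the forms $\psi_i$ with $i\ne j$ can be divided into three classes, possibly empty, none of which has $\psi_j$ in its linear span. Put
\[
\mathcal C=\{\bt\in\R^d:\psi_j(\bt)>0\text{ for all }j\},\qquad
\mathcal R=\Big\{\boldsymbol\lambda\in\Q_{>0}^r:\sum_{j=1}^r(\log\lambda_j)\psi_j=0\Big\}.
\]
For a positive rational $\lambda=a/b$ in lowest terms let $H(\lambda)=ab$. We write $e(x)=e^{2\pi ix}$.

A \emph{quadratic algebra} $K$ is either a quadratic field or $\Q\times\Q$; in the latter case $\zeta_K=\zeta^2$. If $K$ is $\Q$ or a quadratic algebra, the mean square of $\zeta_K(\frac12+it)$ on $[0,T]$ is asymptotic to $c_K(\log T)^{\rho_K}$. Here $(c_K,\rho_K)$ equals $(1,1)$ for $\Q$, equals $(1/(2\pi^2),4)$ for $\Q\times\Q$, and equals
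\[
\Big(\frac6{\pi^2}L(1,\chi_D)^2\prod_{p\mid D}\Big(1+\frac1p\Big)^{-1},\ 2\Big)
\]
for the quadratic field of discriminant $D$. Writing $\zeta_K(s)=\sum_nr_K(n)n^{-s}$, we define probability densities on $\R/\Z$ by
\[
\mu_{K,p}(\theta)=\Big|\sum_{k\ge0}\frac{r_K(p^k)e(k\theta)}{p^{k/2}}\Big|^2\Big/\sum_{k\ge0}\frac{r_K(p^k)^2}{p^k}.
\]
The mean of $|\zeta_K(\frac12+it)|^2\lambda^{-it}$ near height $t$ is a polynomial $P_{K,\lambda}(\log t)$. For quadratic algebras we recall it in Lemma~\ref{lem:twisted}. For $\Q$ it is (compare \cite{BCH})
\begin{equation}\label{eq:PQ}
P_{\Q,\lambda}(x)=H(\lambda)^{-1/2}\big(x-\log(2\pi H(\lambda))+2\gamma\big).
\end{equation}

\begin{thm}\label{thm:main}
Let $0\le m\le\min\{d,r\}$. Suppose that $\psi_j(\bt)=t_j$ for $j\le m$, and that the system has complexity at most two at every $j>m$. Let $K_1,\dots,K_m$ be quadratic algebras, let $K_j=\Q$ for $j>m$, and assume the Lindel\"of Hypothesis for each $\zeta_{K_j}$. There is $\delta>0$, depending only on the forms, such that for every $W\in C_c^\infty(\mathcal C)$,
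\begin{equation}\label{eq:main}
\int_{\R^d}W\Big(\frac{\bt}T\Big)\prod_{j=1}^r\left|\zeta_{K_j}\left(\tfrac12+i\psi_j(\bt)\right)\right|^2d\bt=T^dQ(\log T)+O(T^{d-\delta}).
\end{equation}
Here
\[
Q(x)=\sum_{\boldsymbol\lambda\in\mathcal R}\int_{\R^d}W(\mathbf u)\prod_{j=1}^rP_{K_j,\lambda_j}\big(x+\log\psi_j(\mathbf u)\big)\,d\mathbf u
\]
is a polynomial of degree at most $\rho=\sum_j\rho_{K_j}$. Its coefficient of $x^\rho$ is $\mathfrak S\,c_{K_1}\cdots c_{K_r}\int W$, where
\[
\mathfrak S=\prod_p\int_{(\R/\Z)^d}\prod_{j=1}^r\mu_{K_j,p}(\psi_j(\boldsymbol\theta))\,d\boldsymbol\theta\ \ge1.
\]
The series and the product converge absolutely.
\end{thm}

This is the formula that the recipe of \cite{CFKRS} predicts for these families. The theorem rests on an unconditional statement about the Gowers norm $\|\cdot\|_{U^3}$ on $\R$, which is defined in Section~\ref{sec:gowers}. A smooth bump of height one on $[T,2T]$ has norm of order $T^{1/2}$. For $t>0$ put
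\[
M_R(t)=\sum_{H(\lambda)\le R}P_{\Q,\lambda}(\log t)\,\lambda^{it}.
\]

\begin{thm}\label{thm:U3}
There is an absolute constant $\delta_0>0$ such that, for every real $w\in C_c^\infty((0,\infty))$ and uniformly for $1\le R\le T^{\delta_0}$,
\[
\Big\|w\Big(\frac tT\Big)\Big(\left|\zeta\left(\tfrac12+it\right)\right|^2-M_R(t)\Big)\Big\|_{U^3}\ll_{w,\eps}T^{1/2+\eps}R^{-1/8}.
\]
\end{thm}

These results do not evaluate \eqref{eq:shifted} at a prescribed shift. In particular, the sixth moment of $\zeta$ and the second moment of a cubic Dedekind zeta function remain open. The method also stops at complexity two, so it does not cover five-term progressions.

Four-term progressions are covered, and they give moments of total degree up to twelve in two variables.

\begin{cor}\label{cor:AP}
Let each of $K$ and $K'$ be $\Q$ or a quadratic algebra, and assume the Lindel\"of Hypothesis for $\zeta$, $\zeta_K$ and $\zeta_{K'}$. Write $F_K(t)=|\zeta_K(\frac12+it)|^2$. Then, with $\mathfrak S$ as in Theorem~\ref{thm:main},
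\[
\int_{2T}^{3T}\!\!\int_{2T}^{3T}F_\Q(2t-u)F_K(t)F_{K'}(u)F_\Q(2u-t)\,dt\,du\sim\mathfrak S\,c_Kc_{K'}T^2(\log T)^{\rho_K+\rho_{K'}+2}.
\]
\end{cor}
\begin{proof}
Four pairwise non-proportional forms have complexity at most two at each index. These four are positive on $[2,3]^2$. Apply Theorem~\ref{thm:main} to smooth majorants and minorants of this square.
\end{proof}

For the system of $n^3$ forms
\begin{equation}\label{eq:triple}
x_a+y_b+z_c\qquad(1\le a,b,c\le n)
\end{equation}
in $3n$ variables, the product $\prod\zeta(\frac12+i(x_a+y_b+z_c))$ is the triple product $L$-function of three minimal Eisenstein series on $\mathrm{GL}(n)$. In its second moment, the ratio of the total degree to the number of variables is $2n^2/3$.

\begin{cor}\label{cor:equiv}
The Lindel\"of Hypothesis for $\zeta$ holds if and only if, for every $n$, the formula \eqref{eq:main} holds for the system \eqref{eq:triple} with $m=0$.
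\end{cor}
\begin{proof}
Given $(a,b,c)$, every other form omits one of the variables $x_a,y_b,z_c$. Classifying the forms by an omitted variable shows that the complexity is at most two, so Theorem~\ref{thm:main} applies.

Conversely, let $T$ be large and suppose that $Z=|\zeta(\frac12+iT)|\ge1$. Since $\zeta'(\frac12+it)\ll T$ for $t\asymp T$, we have $|\zeta(\frac12+it)|\ge Z/2$ for $|t-T|\le c_0/T$, with an absolute constant $c_0>0$. Take $W\ge0$ equal to one near $(\frac13,\dots,\frac13)$, and restrict each variable to lie within $c_0/(3T)$ of $T/3$. Then \eqref{eq:main} gives $Z^{2n^3}T^{-3n}\ll_nT^{3n+1}$. As $n$ is arbitrary, $Z\ll_\eps T^\eps$.
\end{proof}

The following moment of total degree sixteen needs no hypothesis.

\begin{cor}\label{cor:cube}
For the eight forms $t+\omega_1h_1+\omega_2h_2+\omega_3h_3$ with $\omega\in\{0,1\}^3$, and $m=0$, the formula \eqref{eq:main} holds unconditionally.
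\end{cor}
\begin{proof}
In Section~\ref{sec:proofmain} the Lindel\"of Hypothesis is used only to replace each factor $|\zeta|^2$ by $M_R$. Expand $W$ by Fourier inversion. Every character of $\R^4$ is a product of characters evaluated at the eight forms, so \eqref{eq:GCS} gives
\[
\int W\Big(\frac{(t,\mathbf h)}T\Big)\prod_\omega f_\omega(t+\omega\cdot\mathbf h)\,dt\,d\mathbf h\ll_W\prod_\omega\|f_\omega\|_{U^3}.
\]
Choose $w$ equal to one on the images of the support of $W$ under the forms. By \eqref{eq:fourier} and the fourth moment, $\|w(t/T)|\zeta(\frac12+it)|^2\|_{U^3}\ll T^{1/2+\eps}$. By Theorem~\ref{thm:U3}, the same bound holds for $w(t/T)M_R(t)$, and each of the eight replacements costs $O(T^{4+\eps}R^{-1/8})$.
\end{proof}

\subsection{Shifted moments with linearly related shifts}
A variance argument gives an asymptotic formula for the one-variable integral at almost every point of certain subspaces of shifts.

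\begin{cor}\label{cor:almostall}
Assume the Lindel\"of Hypothesis for $\zeta$. Let the shifts $(b_1,\dots,b_r)$ depend on $\mathbf x\in\R^k$, and be either $(0,x,2x)$, with $k=1$, or $(x_a+x_{n+b})_{1\le a,b\le n}$, with $k=2n$. Let $w\in C_c^\infty((0,\infty))$ be non-negative and non-zero. There are $\eta,\delta>0$ such that, for all $\mathbf x\in[0,T]^k$ outside a set of measure $O(T^{k-\delta})$,
\begin{multline*}
\int w\Big(\frac tT\Big)\prod_{j=1}^r\left|\zeta\left(\tfrac12+i(t+b_j)\right)\right|^2dt\\
=\big(1+O(T^{-\delta})\big)\sum_{\substack{\lambda_1\cdots\lambda_r=1\\H(\lambda_j)\le T^\eta}}\int w\Big(\frac tT\Big)\prod_{j=1}^r\lambda_j^{ib_j}P_{\Q,\lambda_j}(\log(t+b_j))\,dt.
\end{multline*}
\end{cor}
\begin{proof}
Let $R=T^\eta$ with $\eta=\min\{\delta_0,1/(2r)\}$. Denote the left side by $I(\mathbf x)$, and let $I_R(\mathbf x)$ be the same integral with the real function $M_R$ in place of $|\zeta|^2$.

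The $2r$ forms $t+b_j$, $t'+b_j$ in the variables $(t,t',\mathbf x)$ have complexity at most two at each index. For the second choice of shifts this follows as for \eqref{eq:triple}. For the first, at $t+b_j$ we take the three forms involving $t'$ as one class and the two remaining forms as the other classes, and symmetrically at $t'+b_j$.

Let $W_1\ge0$ be a smooth majorant of $[0,1]^k$, supported in a small neighbourhood of it. By Proposition~\ref{prop:replace} and Lemma~\ref{lem:modelbound}, the integrals of $I^2$, $II_R$ and $I_R^2$ against $W_1(\mathbf x/T)$ agree up to $O(T^{k+2+\eps}R^{-1/8})$. Hence $I=I_R+O(T^{1-\delta})$ outside a set of measure $O(T^{k-\delta})$, where $\delta=\eta/30$. In the expansion of $I_R$, integration by parts removes the terms with $\lambda_1\cdots\lambda_r\ne1$.

Finally, $I\gg T$ by Jensen's inequality, because Littlewood's lemma gives $\int_U^{U'}\log|\zeta(\frac12+it)|\,dt\ge-O(\log T)$ for $U<U'$ of order $T$.
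\end{proof}

\subsection*{Overview of the proof}
Under the Lindel\"of Hypothesis all the factors in \eqref{eq:main} are essentially bounded. The Cauchy--Schwarz argument of Gowers \cite{Gowers} and Green and Tao \cite{GT} then reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:U3}. Any power saving suffices, however many factors there are.

To prove Theorem~\ref{thm:U3} we use the invariance of the $U^3$ norm under the Fourier transform, noted by Eisner and Tao \cite{ET}. The higher norms do not have this property, which is why we stop at complexity two. At height $T$, the Fourier transform of $|\zeta|^2$ is a sum of bumps of width $1/T$ and mean zero, centred at the points $\log(b/a)$ with $ab\le T^{1+\eps}$.

When $ab$ is much smaller than $T$, these points are sparse, and the divisor bound shows that they contain few parallelepipeds. When $ab$ is close to $T$, the bumps fill the line and we need cancellation. As in the study of Farey fractions \cite{Marklof}, we view their sum as a function on the space of lattices, sampled along a closed horocycle. If $a$ and $b$ are both large, the cancellation comes from van der Corput's inequality and mixing of the horocycle flow, a combination used by Venkatesh \cite{Venkatesh}. If one of them is small, it comes from the curvature of the logarithm.

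\section{Preliminary tools}
The small positive number $\eps$ may change from line to line. Implied constants may depend on $\eps$ and on the forms, algebras and weights.

\subsection{Gowers norms}\label{sec:gowers}
For bounded integrable $f$ on $\R$, write $\widehat f(\xi)=\int f(t)e^{-it\xi}dt$ and $\Delta_hf(t)=f(t+h)\overline{f(t)}$. Define
\[
\|f\|_{U^2}^4=\int\Big|\int\Delta_hf(t)\,dt\Big|^2dh=\frac1{2\pi}\int|\widehat f(\xi)|^4d\xi,\qquad
\|f\|_{U^3}^8=\int\|\Delta_hf\|_{U^2}^4\,dh.
\]
Equivalently, $\|f\|_{U^3}^8=\int_{\R^4}\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}f(t)\,dt\,d\mathbf h$. This defines a norm, which is unchanged by translation, by conjugation and by multiplication by a character. It satisfies the Gowers--Cauchy--Schwarz inequality (see \cite{ET})
\begin{equation}\label{eq:GCS}
\Big|\int_{\R^4}\prod_{\omega\in\{0,1\}^3}f_\omega(t+\omega\cdot\mathbf h)\,dt\,d\mathbf h\Big|\le\prod_\omega\|f_\omega\|_{U^3}.
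\end{equation}

\begin{lem}
For bounded integrable $f$ and Schwartz $g$,
\begin{equation}\label{eq:fourier}
\|f\|_{U^3}\le\|f\|_2,\qquad\|\widehat g\|_{U^3}=(2\pi)^{1/2}\|g\|_{U^3}.
\end{equation}
\end{lem}
\begin{proof}
We have $\|f\|_{U^3}^8=(2\pi)^{-1}\iint|\widehat{\Delta_hf}(\xi)|^4d\xi\,dh$. The inequality follows because $|\widehat{\Delta_hf}|\le\|f\|_2^2$ and $\iint|\widehat{\Delta_hf}|^2=2\pi\|f\|_2^4$. The identity follows because Plancherel's theorem gives $2\pi|\widehat{\Delta_hg}(\xi)|=|\widehat{\Delta_\xi\widehat g}(-h)|$.
\end{proof}

The next lemma is the generalised von Neumann inequality of \cite{GT}, over the real numbers.

\begin{lem}\label{lem:vN}
Suppose that the system has complexity at most two at $j$. Let $W\in C_c^\infty(\R^d)$, let $f_j$ be bounded and integrable, and let $f_i$ be measurable with $|f_i|\le1$ for $i\ne j$. Then
\[
\int_{\R^d}W\Big(\frac\bt T\Big)\prod_{i=1}^rf_i(\psi_i(\bt))\,d\bt\ll T^{d-1/2}\|f_j\|_{U^3}.
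\]
\end{lem}
\begin{proof}
By scaling we may take $T=1$. For $k=1,2,3$ choose $\mathbf v_k\in\R^d$ with $\psi_j(\mathbf v_k)=1$ at which all forms of the $k$th class vanish. Replace $\bt$ by $\bt+\sum_ky_k\mathbf v_k$ and average over $\mathbf y\in[0,1]^3$. The variable $\bt$ may be restricted to a fixed ball $\mathcal B$.

Now expand $W$ by Fourier inversion. At each frequency, and for each $\bt$, the inner integral has the form
\[
\int_{[0,1]^3}f_j(s+y_1+y_2+y_3)\,g_1(y_2,y_3)g_2(y_1,y_3)g_3(y_1,y_2)\,d\mathbf y,
\]
with $s=\psi_j(\bt)$ and $|g_k|\le1$. By three applications of the Cauchy--Schwarz inequality, the eighth power of its modulus is at most the non-negative quantity
\[
\Box(s)=\int_{[0,1]^6}\Delta_{y_1'-y_1}\Delta_{y_2'-y_2}\Delta_{y_3'-y_3}f_j(s+y_1+y_2+y_3)\,d\mathbf y\,d\mathbf y'.
\]
By H\"older's inequality, $\int_{\mathcal B}\Box(\psi_j(\bt))^{1/8}d\bt\ll(\int_\R\Box(s)\,ds)^{1/8}$. Moreover,
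\[
\int_\R\Box(s)\,ds=\int_{\R^4}\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}f_j(s)\prod_{k=1}^3\max\{1-|h_k|,0\}\,ds\,d\mathbf h.
\]
The function $\max\{1-|h|,0\}$ is an average of characters $e(\theta h)$ against a probability measure, and $e(\theta h_k)=e(\theta(s+h_k))e(-\theta s)$. Hence \eqref{eq:GCS} bounds the last integral by $\|f_j\|_{U^3}^8$.
\end{proof}

\begin{lem}\label{lem:vdC}
Let $|g|\le1$, and let $g$ be supported in an interval of length $O(1)$. For $0<L,L'\le1$,
\[
\|g\|_{U^3}^{16}\ll\frac1{LL'}\int_{-L}^L\int_{-L'}^{L'}\Big|\int\Delta_{\tau'}\Delta_\tau g(\xi)\,d\xi\Big|\,d\tau'\,d\tau.
\]
\end{lem}
\begin{proof}
In the integral defining $\widehat g$, translate the variable by $\tau$, average over $\tau\in[0,L]$ and apply the Cauchy--Schwarz inequality. Together with Plancherel's theorem, this gives
\begin{equation}\label{eq:vdC}
\|g\|_{U^2}^4\ll\|\widehat g\|_\infty^2\ll\frac1L\int_{-L}^L\Big|\int\Delta_\tau g(\xi)\,d\xi\Big|\,d\tau.
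\end{equation}
Apply this to $\Delta_hg$, which vanishes unless $h\ll1$, and use the Cauchy--Schwarz inequality in $h$. We obtain
\[
\|g\|_{U^3}^8\ll\frac1L\int_{-L}^L\int\Big|\int\Delta_h\Delta_\tau g(\xi)\,d\xi\Big|\,dh\,d\tau\ll\frac1L\int_{-L}^L\|\Delta_\tau g\|_{U^2}^2\,d\tau.
\]
Square this, use the Cauchy--Schwarz inequality in $\tau$, and apply \eqref{eq:vdC} to $\Delta_\tau g$ with $L'$ in place of $L$.
\end{proof}

\subsection{Twisted second moments}
Let $v_p$ be the $p$-adic valuation. The Fourier coefficients of $\mu_{K,p}$ are
\[
\widehat\mu_{K,p}(n)=p^{-|n|/2}\sum_{k\ge0}\frac{r_K(p^k)r_K(p^{k+|n|})}{p^k}\Big/\sum_{k\ge0}\frac{r_K(p^k)^2}{p^k}\ \ge0.
\]

\begin{lem}[Hughes--Young, Heap]\label{lem:twisted}
Let $K$ be a quadratic algebra. There are polynomials $P_{K,\lambda}$ of degree at most $\rho_K$ with the following properties.
\begin{enumerate}
\item[(i)] Their coefficients are $O(H(\lambda)^{-1/2+\eps})$, and the coefficient of $x^{\rho_K}$ is $c_K\prod_p\widehat\mu_{K,p}(v_p(\lambda))$.
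\item[(ii)] Uniformly for $H(\lambda)\le T^{1/10}$ and $w$ in a bounded subset of $C_c^\infty((0,\infty))$,
\[
\int w\Big(\frac tT\Big)\left|\zeta_K\left(\tfrac12+it\right)\right|^2\lambda^{-it}dt=\int w\Big(\frac tT\Big)P_{K,\lambda}(\log t)\,dt+O(T^{7/8}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
This is the case of zero shifts in \cite[Theorem~1.1]{HY}, for $\Q\times\Q$, and in \cite[Theorem~1]{HeapTwist}, for quadratic fields. A partition of unity and linearity reduce our weights to theirs. For $\lambda=h/k$ their error term is $O(T^{3/4+\eps}(hk)^{7/8})$.

Their main term is $(hk)^{-1/2}$ times a sum of six terms, and the sum is holomorphic in the shifts. On a generic line through the origin in the space of shifts, each term has a pole of order at most $\rho_K$. The value at the origin is therefore a polynomial in $\log t$ of degree at most $\rho_K$. Its coefficients depend on $h$ and $k$ through bounded factors and derivatives of finite Euler products, which are $O((hk)^\eps)$. The terms with a pole of order $\rho_K$ have the same finite Euler product at the origin, namely $(hk)^{1/2}\prod_p\widehat\mu_{K,p}(v_p(\lambda))$. Comparison with $\lambda=1$ gives the top coefficient.
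\end{proof}

By \eqref{eq:PQ}, property (i) also holds for $K=\Q$.

\begin{lem}\label{lem:series}
If no two of the forms are proportional, then
\[
\sum_{\boldsymbol\lambda\in\mathcal R}\prod_{j=1}^rH(\lambda_j)^{-2/5}<\infty,\qquad
\sum_{\boldsymbol\lambda\in\mathcal R}\prod_{j=1}^r\prod_p\widehat\mu_{K_j,p}(v_p(\lambda_j))=\mathfrak S\ge1.
\]
\end{lem}
\begin{proof}
Let $\mathcal L=\{\mathbf n\in\Z^r:\sum_jn_j\psi_j=0\}$. By unique factorisation, $\boldsymbol\lambda\in\mathcal R$ if and only if $(v_p(\lambda_j))_j\in\mathcal L$ for every $p$. Both sums are therefore Euler products. A non-zero element of $\mathcal L$ has at least three non-zero entries, so the local factors of the first sum are $1+O(p^{-6/5})$. Those of the second are $\sum_{\mathbf n\in\mathcal L}\prod_j\widehat\mu_{K_j,p}(n_j)$, which by orthogonality are the local factors of $\mathfrak S$. All terms are non-negative, and $\mathbf n=\mathbf0$ contributes one.
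\end{proof}

\begin{lem}\label{lem:modelbound}
Assume the Lindel\"of Hypothesis for $\zeta$. Then $M_R(t)\ll T^\eps$ for $t\asymp T$ and $R\le T^{1/2}$.
\end{lem}
\begin{proof}
For $\Re s>1$ we have $\sum_\lambda\lambda^{it}H(\lambda)^{-s}=\zeta(s+it)\zeta(s-it)/\zeta(2s)$. Apply Perron's formula truncated at height $T^{3/4}$, and move the contour to $\Re s=\frac12+\eps$. The poles at $1\pm it$ are not enclosed, and $1/\zeta(2s)$ is bounded. We find that $\sum_{H(\lambda)\le y}\lambda^{it}H(\lambda)^{-1/2}\ll T^\eps$ for $y\le T^{1/2}$. Partial summation finishes the proof.
\end{proof}

\subsection{The horocycle flow}
Let $\mathcal X$ be the space of lattices of covolume one in $\R^2$, with its $\mathrm{SL}_2(\R)$-invariant probability measure $d\Lambda$. Siegel's formula \cite{Siegel} states that, for $\phi\in C_c(\R^2)$,
\begin{equation}\label{eq:siegel}
\int_{\mathcal X}\sum_{v\in\Lambda\text{ primitive}}\phi(v)\,d\Lambda=\frac1{\zeta(2)}\int_{\R^2}\phi(v)\,dv.
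\end{equation}
Let $u_s(v_1,v_2)=(v_1,v_2+sv_1)$. Given $A\ge1$, put
\begin{equation}\label{eq:lattice}
\Lambda_x=\big\{(a/A,\,A(ax-b)):a,b\in\Z\big\}.
\end{equation}
Then $\Lambda_{x+1}=\Lambda_x$ and $\Lambda_{x+y}=u_{A^2y}\Lambda_x$, so these lattices form a closed horocycle of length $A^2$.

Fix a basis of $\mathfrak{sl}_2(\R)$, and let $\|\Psi\|_{C^\ell}$ be the largest supremum norm of a Lie derivative of $\Psi$ of order at most $\ell$. The adjoint action of $u_s$ has norm $O((1+|s|)^2)$. Hence, for each fixed $k$,
\begin{equation}\label{eq:translate}
\|\Psi\circ u_s\|_{C^k}\ll(1+|s|)^{2k}\|\Psi\|_{C^k}.
\end{equation}
We use two standard facts. The first is polynomial mixing of the horocycle flow \cite{Ratner}, \cite[\S2.4]{KM}. The second is effective equidistribution of pieces of closed horocycles \cite[\S2.4]{KM}, \cite[Theorem~1]{Strom}.

\begin{lem}\label{lem:dynamics}
There are absolute constants $\ell\ge1$ and $0<\vartheta<1/2$ such that, for $\Psi\in C_c^\infty(\mathcal X)$, $s\in\R$, $A\ge1$ and every interval $I$ of length at most one,
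\begin{align}
\int_{\mathcal X}\Psi(u_s\Lambda)\overline{\Psi(\Lambda)}\,d\Lambda&=\Big|\int_{\mathcal X}\Psi\Big|^2+O\big(\|\Psi\|_{C^\ell}^2(1+|s|)^{-\vartheta}\big),\label{eq:mixing}\\
\int_I\Psi(\Lambda_x)\,dx&=|I|\int_{\mathcal X}\Psi+O\big(\|\Psi\|_{C^\ell}A^{-\vartheta}\big).\label{eq:equi}
\end{align}
The implied constants are absolute.
\end{lem}

\section{Setup and proof of Theorems~\ref{thm:main} and \ref{thm:U3}}
Let $G(z)=(1-4z^2)e^{z^2}$. The approximate functional equation in \cite[Lemma~1]{BCR} states that, for $t\asymp T$,
\[
\left|\zeta\left(\tfrac12+it\right)\right|^2=\sum_{a,b\ge1}\frac{(b/a)^{it}}{\sqrt{ab}}\,\frac1{\pi i}\int_{(2)}\Big(\frac{2\pi ab}t\Big)^{-z}G(z)\frac{dz}z+O(T^{-2/3}).
\]
Summing over the greatest common divisor of $a$ and $b$, we obtain
\begin{equation}\label{eq:AFE}
\left|\zeta\left(\tfrac12+it\right)\right|^2=\sum_{(a,b)=1}\frac{(b/a)^{it}}{\sqrt{ab}}V\Big(\frac{2\pi ab}t\Big)+O(T^{-2/3}),
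\end{equation}
where $V$ is the real function
\[
V(x)=\frac1{\pi i}\int_{(2)}\zeta(1+2z)x^{-z}G(z)\frac{dz}z.
\]
Moving the contour shows that, for all fixed $k,n\ge0$,
\begin{equation}\label{eq:V}
V(x)=\log\frac1x+2\gamma+O(x^2)\quad(x\le1),\qquad x^kV^{(k)}(x)\ll\frac{1+|\log x|}{(1+x)^n}.
\end{equation}

Let $Y=T^{\delta_0}$, where $0<\delta_0\le1/100$ will be chosen below, and let $1\le R\le Y$. Fix a real smooth function $\Omega$, supported in $[\frac12,2]$, such that $\sum_A\Omega(x/A)=1$ for $x\ge1$ as $A$ runs over $1,2,4,\dots$. For two such powers of two $A$ and $B$, write $N=AB$ and
\[
f_{A,B}(t)=w\Big(\frac tT\Big)\sum_{\substack{(a,b)=1\\ab>R}}\frac{\Omega(a/A)\Omega(b/B)}{\sqrt{ab}}\Big(\frac ba\Big)^{it}V\Big(\frac{2\pi ab}t\Big).
\]
By \eqref{eq:AFE} and \eqref{eq:V},
\begin{equation}\label{eq:decomp}
w\Big(\frac tT\Big)\Big(\left|\zeta\left(\tfrac12+it\right)\right|^2-M_R(t)\Big)=\sum_{R/4\le AB\le TY}f_{A,B}(t)+O\Big(T^{-2/3}\Big|w\Big(\frac tT\Big)\Big|\Big).
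\end{equation}
Since $f_{B,A}=\overline{f_{A,B}}$, it is enough to consider $A\le B$. The following three estimates are proved in Section~\ref{sec:lemmas}. The exponents $C,c>0$ in them are absolute; in particular, they do not depend on $\delta_0$.

\begin{lem}\label{lem:sparse}
If $N\le T$, then $\|f_{A,B}\|_{U^3}\ll T^{1/2+\eps}(1/N+N/T)^{1/8}$.
\end{lem}

\begin{lem}\label{lem:lopsided}
If $T/Y<N\le TY$ and $A\le B$, then $\|f_{A,B}\|_{U^3}\ll T^{1/2}Y^CA^4(A/B)^{1/16}$.
\end{lem}

\begin{lem}\label{lem:balanced}
If $T/Y<N\le TY$ and $A\le B$, then $\|f_{A,B}\|_{U^3}\ll T^{1/2}Y^CA^{-c}$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:U3}}
\begin{proof}
By \eqref{eq:fourier}, the error term in \eqref{eq:decomp} has $U^3$ norm $O(1)$. The sum has $O(\log^2T)$ terms. Those with $R/4\le N\le T/Y$ have norm $O(T^{1/2+\eps}R^{-1/8})$ by Lemma~\ref{lem:sparse}.

Suppose that $N>T/Y$. If $A\le T^{1/100}$, then $A/B\le YA^2/T$, so
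\[
A^4(A/B)^{1/16}\le YA^5T^{-1/16}\le YT^{-1/80},
\]
and we use Lemma~\ref{lem:lopsided}. If $A>T^{1/100}$, we use Lemma~\ref{lem:balanced}. In both cases $\|f_{A,B}\|_{U^3}\ll T^{1/2-c'}Y^{C+1}$, where $c'=\min\{1/80,c/100\}$. With $\delta_0=\min\{1/100,\,c'/(C+2)\}$, this is $O(T^{1/2}/Y)$, which is acceptable.
\end{proof}

\begin{prop}\label{prop:replace}
Suppose that the system has complexity at most two at $j$, and let $W\in C_c^\infty(\mathcal C)$. For $i\ne j$, let $F_i$ be measurable functions with $F_i(t)\ll T^\eps$ for $t\asymp T$. Then, for $1\le R\le T^{\delta_0}$,
\[
\int W\Big(\frac\bt T\Big)\Big(\left|\zeta\left(\tfrac12+i\psi_j(\bt)\right)\right|^2-M_R(\psi_j(\bt))\Big)\prod_{i\ne j}F_i(\psi_i(\bt))\,d\bt\ll T^{d+\eps}R^{-1/8}.
\]
\end{prop}
\begin{proof}
Choose a real $w\in C_c^\infty((0,\infty))$ equal to one on the image of the support of $W$ under every form. Insert the factors $w(\psi_i(\bt)/T)$ for all $i$, and apply Lemma~\ref{lem:vN} and Theorem~\ref{thm:U3}.
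\end{proof}

Under GRH one may take $F_i=|\zeta_{K_i}(\frac12+it)|^{a_i}$ here, for any number fields and any positive exponents. We restrict to quadratic algebras in Theorem~\ref{thm:main} only because their twisted moments are known.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
\begin{proof}
The hypotheses imply that no two forms are proportional. The assertions about $Q$ and $\mathfrak S$ therefore follow from Lemmas~\ref{lem:twisted}(i) and \ref{lem:series}.

Write $\psi_j(\bt)=\sum_kc_{jk}t_k$, let $D=\max|c_{jk}|$, and take $R=T^\eta$ with $\eta=\min\{\delta_0,1/(20Dr)\}$. By Proposition~\ref{prop:replace} and Lemma~\ref{lem:modelbound}, we may replace the factors with $j>m$ by $M_R(\psi_j(\bt))$, one at a time, at a total cost of $O(T^{d+\eps}R^{-1/8})$. The rest of the argument is unconditional.

Expanding these factors gives a sum over the tuples $(\lambda_j)_{j>m}$ with $H(\lambda_j)\le R$. There are $O(T^{1/20+\eps})$ of them, and the general term is
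\begin{equation}\label{eq:term}
\int W\Big(\frac\bt T\Big)\prod_{j>m}P_{\Q,\lambda_j}(\log\psi_j(\bt))\prod_{k\le m}\left|\zeta_{K_k}\left(\tfrac12+it_k\right)\right|^2\prod_{k\le d}\nu_k^{-it_k}\,d\bt,
\end{equation}
where $\nu_k=\prod_{j>m}\lambda_j^{-c_{jk}}$. Note that $H(\nu_k)\le R^{Dr}\le T^{1/20}$.

If $\nu_k\ne1$ for some $k>m$, then $|\log\nu_k|\ge T^{-1/20}$. The zeta factors in \eqref{eq:term} do not involve $t_k$, so repeated integration by parts in $t_k$ shows that the term is $O(T^{-1})$.

Otherwise, put $\lambda_k=\nu_k$ for $k\le m$. The tuples $\boldsymbol\lambda$ obtained in this way are exactly the elements of $\mathcal R$ with $H(\lambda_j)\le R$ for all $j>m$. Apply Lemma~\ref{lem:twisted}(ii) in $t_1,\dots,t_m$ in turn. At each step the weight, divided by $(\log T)^\rho$, lies in a bounded subset of $C_c^\infty((0,\infty))$. Each zeta factor not yet treated has integral $O(T^{1+\eps})$ over $t_k\asymp T$. Thus \eqref{eq:term} equals
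\[
\int W\Big(\frac\bt T\Big)\prod_{j=1}^rP_{K_j,\lambda_j}(\log\psi_j(\bt))\,d\bt+O(T^{d-1/8+\eps}).
\]
These errors sum to $O(T^{d-1/20})$.

Finally, the coefficients of $P_{K,\lambda}$ are $O(H(\lambda)^{-9/20})$. By Lemma~\ref{lem:series}, extending the sum to all of $\mathcal R$ costs $O(T^{d+\eps}R^{-1/20})$. The completed sum is $T^dQ(\log T)$, and the theorem follows with $\delta=\eta/30$.
\end{proof}

\section{Proofs of the main lemmas}\label{sec:lemmas}
Write $f=f_{A,B}$. By \eqref{eq:fourier} it suffices to estimate $\|\widehat f\|_{U^3}$. We have
\begin{equation}\label{eq:fhat}
\widehat f(\xi)=\frac T{\sqrt N}\sum_{\substack{(a,b)=1\\ab>R}}\kappa\Big(\frac aA,\frac bB,T\Big(\xi-\log\frac ba\Big)\Big),
\end{equation}
where
\[
\kappa(p,q,y)=\frac{\Omega(p)\Omega(q)}{\sqrt{pq}}\int w(s)V\Big(\frac{2\pi Npq}{Ts}\Big)e^{-isy}ds.
\]
By \eqref{eq:V}, each partial derivative of $\kappa$ is $O_n((1+|y|)^{-n}\log T)$ for every $n$. Since $w$ vanishes near zero, $\kappa=\partial_y\kappa_1$, where $\kappa_1$ is obtained by replacing $w(s)$ with $iw(s)/s$ and satisfies the same bounds.

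\subsection{Proof of Lemma~\ref{lem:sparse}}
\begin{proof}
Let $S$ be the set of numbers $\log(b/a)$ with $(a,b)=1$, $A/2\le a\le2A$ and $B/2\le b\le2B$. Put $k(y)=(1+|y|)^{-2}$ and $g(\xi)=\sum_{s\in S}k(T(\xi-s))$. Then $|\widehat f|\ll T^{1+\eps}N^{-1/2}g$. The set $S$ has $O(N)$ elements, and they are at distance $\gg1/N\ge1/T$ from one another. Hence $\|g\|_\infty\ll1$ and $\|g\|_1\ll N/T$.

Since $k*k\ll k$,
\[
\|g\|_{U^2}^4=\|g*g\|_2^2\ll T^{-3}\sum_{s_1,\dots,s_4\in S}k\big(T(s_1+s_2-s_3-s_4)\big).
\]
Here $s_1+s_2-s_3-s_4=\log(n/n')$, where $n=b_1b_2a_3a_4$ and $n'=a_1a_2b_3b_4$ are integers of order $N^2$. By the divisor bound,
\[
\|g\|_{U^2}^4\ll T^{-3+\eps}\sum_{n,n'\asymp N^2}k\Big(T\log\frac n{n'}\Big)\ll T^{-3+\eps}N^2\Big(1+\frac{N^2}T\Big).
\]
In the integral over parallelepipeds which defines $\|g\|_{U^3}^8$, keep one face and one further vertex, and bound the other three factors by $\|g\|_\infty$. This gives $\|g\|_{U^3}^8\le\|g\|_\infty^3\|g\|_1\|g\|_{U^2}^4$. Therefore
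\[
\|\widehat f\|_{U^3}^8\ll\frac{T^{8+\eps}}{N^4}\cdot\frac NT\cdot\frac{N^2}{T^3}\Big(1+\frac{N^2}T\Big)=T^{4+\eps}\Big(\frac1N+\frac NT\Big).\qedhere
\]
\end{proof}

\subsection{Passage to the space of lattices}
From now on $T/Y<N\le TY$ and $A\le B$. For large $T$, the condition $ab>R$ in \eqref{eq:fhat} holds automatically.

Let $\Upsilon$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. Put $\widetilde\kappa=\partial_y(\Upsilon(y/Y)\kappa_1)$. Then $\widetilde\kappa$ is supported in $|y|\le2Y$, has integral zero in $y$, and has derivatives $O(\log T)$. Also $\kappa-\widetilde\kappa\ll T^{-10}(1+|y|)^{-2}$.

For $\alpha>0$, $v\in\R^2$ and $\Lambda\in\mathcal X$, define
\[
\phi_\alpha(v)=\widetilde\kappa\Big(v_1,\alpha v_1,\frac{Tv_2}{N\alpha v_1}\Big),\qquad\Phi_\alpha(\Lambda)=\sum_{v\in\Lambda\text{ primitive}}\phi_\alpha(v).
\]
The function $\phi_\alpha(v)$ vanishes unless $\frac12\le v_1\le2$, $\frac14\le\alpha\le4$ and $|v_2|\le16Y^2$. Its integral in $v_2$ is zero, so \eqref{eq:siegel} gives
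\begin{equation}\label{eq:meanzero}
\int_{\mathcal X}\Phi_\alpha=0.
\end{equation}

Two distinct primitive vectors of $\Lambda$ with first coordinates in $[\frac12,2]$ have determinant at least one in modulus, so their slopes differ by at least $\frac14$. Thus only $O(Y^2)$ such vectors have $v_2\ll Y^2$. A lattice containing one of them has no non-zero vector shorter than a constant times $Y^{-2}$, so $\Phi_\alpha$ has compact support. The derivatives of $\phi_\alpha(v)$ of order $k$ in $(\alpha,v)$ are $O(Y^k\log T)$, and $\mathfrak{sl}_2(\R)$ acts on $\R^2$ by linear vector fields. It follows that
\begin{equation}\label{eq:Phibound}
\|\partial_\alpha^j\Phi_\alpha\|_{C^k}\ll Y^{3(j+k)+3}\qquad\text{for fixed }j,k\ge0.
\end{equation}

With $\Lambda_x$ as in \eqref{eq:lattice}, set
\[
J(\xi)=\Phi_\alpha(\Lambda_x),\qquad\text{where }x=e^\xi,\quad\alpha=Ax/B.
\]
Note that $A^2x=N\alpha$. To compare $J$ with \eqref{eq:fhat}, let $v=(a/A,A(ax-b))$ and $z=1-b/(ax)$. Once $\kappa$ is replaced by $\widetilde\kappa$, the terms indexed by $(a,b)$ in \eqref{eq:fhat} and in $J(\xi)$ are respectively
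\[
\widetilde\kappa\big(v_1,\alpha v_1(1-z),-T\log(1-z)\big)\qquad\text{and}\qquad\widetilde\kappa(v_1,\alpha v_1,Tz).
\]
If either is non-zero, then $a,b>0$, $\alpha\asymp1$, $z\ll Y/T$ and $v_2\ll Y^2$. There are $O(Y^2)$ such pairs, and for each of them the two terms differ by $O(Y^2T^{-1}\log T)$. Hence $\|T^{-1}N^{1/2}\widehat f-J\|_2\ll Y^5/T$, and \eqref{eq:fourier} gives
\begin{equation}\label{eq:ftoJ}
\|f\|_{U^3}\ll(TY)^{1/2}\big(\|J\|_{U^3}+Y^5/T\big).
\end{equation}
The term $Y^5/T$ is acceptable in both of the remaining lemmas.

\subsection{Proof of Lemma~\ref{lem:lopsided}}
\begin{proof}
For fixed $\alpha$, the function $x\mapsto\Phi_\alpha(\Lambda_x)$ has period one. Its mean is
\[
\sum_{a\ge1}\ \sum_{\substack{b\bmod a\\(a,b)=1}}\int_\R\phi_\alpha\big(a/A,A(ax-b)\big)\,dx=0.
\]
It therefore has a Fourier series $\sum_{k\ne0}\gamma_k(\alpha)e(kx)$. Differentiation in $x$ is $A^2$ times a Lie derivative, so two integrations by parts and \eqref{eq:Phibound} give
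\[
|\gamma_k(\alpha)|+|\gamma_k'(\alpha)|\ll Y^{12}A^4k^{-2}.
\]
Each $\gamma_k$ is supported in $[\frac14,4]$, and
\[
J\big(\xi+\log(B/A)\big)=\sum_{k\ne0}\gamma_k(e^\xi)\,e(y_ke^\xi),\qquad y_k=kB/A.
\]
For real $y$ we have
\[
\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}e(ye^\xi)=e\big(ye^\xi(e^{h_1}-1)(e^{h_2}-1)(e^{h_3}-1)\big).
\]
One integration by parts in $\xi$ now yields
\[
\|\gamma_k(e^\xi)e(y_ke^\xi)\|_{U^3}^8\ll\Big(\frac{Y^{12}A^4}{k^2}\Big)^8\int_{[-3,3]^3}\min\Big\{1,\frac1{|y_kh_1h_2h_3|}\Big\}\,d\mathbf h.
\]
The integrand is at most $|y_kh_1h_2h_3|^{-1/2}$, so the integral is $O(|y_k|^{-1/2})$. Summing over $k$ gives $\|J\|_{U^3}\ll Y^{12}A^4(A/B)^{1/16}$, and the lemma follows from \eqref{eq:ftoJ}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:balanced}}
\begin{proof}
Let $\ell$ and $\vartheta$ be as in Lemma~\ref{lem:dynamics}. Divide $\Phi_\alpha$ and $J$ by a suitable constant multiple of $Y^{3\ell+6}$. By \eqref{eq:Phibound}, we may then assume that $\|\Phi_\alpha\|_{C^\ell}\le1$ and $\|\partial_\alpha\Phi_\alpha\|_{C^\ell}\le1$. By \eqref{eq:ftoJ}, it remains to show that $\|J\|_{U^3}\ll A^{-c}$.

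Let $1\le U\le U'\le A$. Lemma~\ref{lem:vdC}, with $L=U/N$ and $L'=U'/N$, gives
\begin{equation}\label{eq:J16}
\|J\|_{U^3}^{16}\ll\frac1{UU'}\int_{-U}^U\int_{-U'}^{U'}|\mathcal I(s,s')|\,ds'\,ds,\qquad\mathcal I(s,s')=\int\Delta_{s'/N}\Delta_{s/N}J(\xi)\,d\xi.
\end{equation}
Only those $\xi$ with $\alpha\in[\frac14,4]$ contribute to $\mathcal I$.

Let $|\sigma|\le2U'$. Replacing $\xi$ by $\xi+\sigma/N$ changes $\alpha$ by $O(U'/N)$. It moves $\Lambda_x$ along the horocycle flow for time $A^2x(e^{\sigma/N}-1)=\alpha\sigma+O(U'^2/N)$. Therefore
\[
J(\xi+\sigma/N)=\Phi_\alpha(u_{\alpha\sigma}\Lambda_x)+O(U'^2/N).
\]
For fixed $s$ and $s'$, define
\[
\Psi_\alpha=(\Phi_\alpha\circ u_{\alpha s})\,\overline{\Phi_\alpha},\qquad\Theta_\alpha=(\Psi_\alpha\circ u_{\alpha s'})\,\overline{\Psi_\alpha}.
\]
By \eqref{eq:translate} and the product rule,
\[
\|\Psi_\alpha\|_{C^\ell}\ll U^{2\ell},\qquad\|\Theta_\alpha\|_{C^\ell}\ll U'^{2\ell},\qquad|\partial_\alpha\Theta_\alpha|\ll U'.
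\]
Since $d\xi=(A/B)\,dx/\alpha$ and $N\ge A^2$, we obtain
\[
\mathcal I(s,s')=\frac AB\int_{B/(4A)}^{4B/A}\frac{\Theta_\alpha(\Lambda_x)}\alpha\,dx+O\Big(\frac{U'^2}{A^2}\Big).
\]

Put $\beta=A^{-\vartheta/2}$, and divide the range of $x$ into $O(B/(A\beta))$ intervals of length at most $\beta$. On each of them $\alpha$ varies by at most $\beta$, because $A\le B$. Freezing $\alpha$ on each interval costs $O(U'\beta)$ in total, and applying \eqref{eq:equi} on each costs $O(\beta^{-1}U'^{2\ell}A^{-\vartheta})$ in total. Thus
\[
\mathcal I(s,s')\ll\sup_{1/4\le\alpha\le4}\Big|\int_{\mathcal X}\Theta_\alpha\Big|+U'^{2\ell}A^{-\vartheta/2}.
\]
Apply \eqref{eq:mixing} first to $\Psi_\alpha$ and then to $\Phi_\alpha$, using \eqref{eq:meanzero}. This gives
\[
\int_{\mathcal X}\Theta_\alpha\ll\Big|\int_{\mathcal X}\Psi_\alpha\Big|^2+\frac{U^{4\ell}}{(1+|s'|)^\vartheta}\ll\frac1{(1+|s|)^{2\vartheta}}+\frac{U^{4\ell}}{(1+|s'|)^\vartheta}.
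\]
Substituting in \eqref{eq:J16}, we find that
\[
\|J\|_{U^3}^{16}\ll U^{-2\vartheta}+U^{4\ell}U'^{-\vartheta}+U'^{2\ell}A^{-\vartheta/2}.
\]
Take $U'=A^{\vartheta/(8\ell)}$ and $U=U'^{\vartheta/(8\ell)}$. The three terms become $U^{-2\vartheta}$, $U'^{-\vartheta/2}$ and $A^{-\vartheta/4}$. Each is a fixed negative power of $A$, which proves the lemma.
\end{proof}

\end{document}
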